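\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\begin{document}

\title{Exact distribution of the wavefunction inside open chaotic systems\\ with partially broken time reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the joint distribution of the wavefunction at the contacts and at interior points of a chaotic cavity, for any number $M\ge2$ of channels, arbitrary couplings, uniform absorption, and throughout the orthogonal--unitary crossover. The parameter that interpolates between the Porter--Thomas and Rayleigh laws is random. We find its distribution, in closed form for ideal contacts. We prove that opening and symmetry breaking act additively on this parameter whenever their combined strength is large, but lead to different tails of the intensity distribution.
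\end{abstract}

\maketitle

The eigenfunctions of a closed chaotic quantum dot or microwave cavity with time reversal symmetry are real, and their intensities follow the Porter--Thomas law. There are two ways to make the field complex. One can break the symmetry with a magnetic field or a ferrite, or one can attach leads and send a current through the system. \v{S}eba, Haake, Ku\'s, Barth, Kuhl and St\"ockmann \cite{seba} argued that the two have a similar effect. For a time reversal symmetric cavity with a large number $M$ of channels they described the normalized intensity at the contacts by the distribution \cite{zl}
\begin{equation}
P_Z(I)=Z\,e^{-Z^2I}\,I_0\big(Z\sqrt{Z^2-1}\,I\big),
\label{PZ}
\end{equation}
with a constant $Z$ fixed by the mean S matrix. The value $Z=1$ gives the Rayleigh law of the unitary ensemble, and $Z\to\infty$ gives the Porter--Thomas law.

In the interior, $Z$ is related to the phase rigidity of the state and fluctuates from sample to sample. Its distribution in the orthogonal--unitary crossover is known for \emph{closed} systems \cite{si,vl}. For open systems with time reversal symmetry and ideal leads, Brouwer \cite{brouwer} expressed it through the delay times and evaluated it for $M=2$ and $M\gg1$. For lossy cavities it has been determined numerically \cite{gros}. Fyodorov and Safonova \cite{fs} obtained the interior intensity distribution for arbitrary couplings when the symmetry is \emph{completely} broken. They left the symmetric case open and conjectured its tail. Exact results also exist for quantities seen from outside: delay times and reflection in the crossover \cite{fss97,fss05}, and single off-diagonal elements of $S$ in the pure ensembles \cite{kumar} and with symmetry breaking \cite{gluth}.

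To decide how far opening imitates symmetry breaking, one needs the internal wavefunction when both are present. This letter provides it. The main result is the joint density (\ref{main}). From it we obtain the distribution of $Z$ for arbitrary couplings (\ref{pZ}), its closed form for ideal contacts (\ref{closed}), the addition law (\ref{add}), and the intensity tails (\ref{tails}). We compute the density of the whole wavefunction from a Kac--Rice formula, an idea used for eigenvectors of non-Hermitian matrices in \cite{kr}. The determinant in this formula is averaged with anticommuting variables, as is usual for characteristic polynomials \cite{bh}. The large $N$ limit then requires only the real Laplace method.

Let us first specify the model. The resonator is described by the $N\times N$ Pandey--Mehta matrix \cite{pm} $H=H_s+iH_a$. Here $H_s$ is real symmetric and $H_a$ is real antisymmetric, with otherwise independent centred Gaussian entries,
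\begin{equation}
\langle (H_s)_{ij}^2\rangle=\frac{1+\delta_{ij}}{N},\qquad
\langle (H_a)_{ij}^2\rangle=\frac{t}{2N^2}\quad(i\neq j).
\end{equation}
The parameter $t\ge0$ measures the symmetry breaking. The channels are attached to the first $M\ge2$ sites, called contacts, with couplings $\gamma_c>0$. Uniform absorption is described by $\epsilon\ge0$. We work at the band centre. For incoming amplitudes $a\in\mathbb C^M$ with $|a|=1$, the internal wavefunction solves \cite{vwz,fs}
\begin{equation}
K\psi=w,\qquad K=i\Gamma-H,\qquad
\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_M,0,\dots,0)+\epsilon/N ,
\label{model}
\end{equation}
where $w_c=\sqrt{2\gamma_c}\,a_c$ at the contacts and $w=0$ elsewhere. The part $\psi_{\rm ch}$ of $\psi$ at the contacts is related to the outgoing amplitudes $b=Sa$ by
\begin{equation}
\psi_c=\frac{a_c-b_c}{i\sqrt{2\gamma_c}} .
\label{contact}
\end{equation}
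We put $g_c=(\gamma_c+\gamma_c^{-1})/2$ and $h_c=(\gamma_c-\gamma_c^{-1})/2$. The limit $N\to\infty$ is taken with all other parameters fixed. The transmission coefficients are then $T_c=1-|\langle S_{cc}\rangle|^2=2/(g_c+1)$.

The ensemble is invariant under real rotations of the $N-M$ interior sites. The law of $\psi$ is therefore determined by the joint law of $b$ and
\begin{equation}
n=\frac{\psi^\dagger\psi}{N},\qquad m=\frac{\psi^T\psi}{N}.
\qquad\text{We write}\quad \Delta=n^2-|m|^2,\quad Z=\frac{n}{\sqrt\Delta}.
\end{equation}
The phase rigidity is $|m/n|^2=1-Z^{-2}$. Let $NC$ be the $2\times2$ Gram matrix of $\re\psi$ and $\im\psi$, so that $\tr C=n$ and $\det C=\Delta/4$. Reading complex numbers as real two-vectors, we define for any complex vector $\varphi$
\begin{equation}
Q(\varphi)=\tfrac12\sum_i\varphi_i^TC^{-1}\varphi_i
=\frac1\Delta\sum_i\big(n|\varphi_i|^2-\re\,\bar m\varphi_i^2\big).
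\end{equation}

We now compute the density of $\psi$. For invertible $K$, the expression $|\det K|^2\delta(K\psi-w)$ is the unit mass at the solution of (\ref{model}). That equation can be written as
\begin{equation}
H_s\psi=f,\qquad f=f_1+i\epsilon\psi/N-iH_a\psi,\qquad
(f_1)_c=-\sqrt{\gamma_c/2}\,(a_c+b_c),
\label{f}
\end{equation}
with $f_1=0$ in the interior. By the coarea formula, the density of $\psi$ at fixed $H_a$ is the density of $H_s\psi$ at $f$, times the conditional mean of $|\det K|^2$.

Assume $\Delta>0$. We shall see that this holds almost surely. Let $(O_1,O_2)$ be a real orthogonal matrix whose first two columns $O_1$ span $\re\psi$ and $\im\psi$. The condition (\ref{f}) fixes $H_sO_1$ and leaves $O_2^THO_2$ free. The $2N-1$ independent Gaussian entries of $O_1^TH_sO_1$ and $O_2^TH_sO_1$ give
\begin{equation}
\langle\delta(H_s\psi-f)\rangle=
\Big(\frac N{2\pi}\Big)^{N-\frac12}\Big(\frac{N^2\Delta}{4}\Big)^{\frac{1-N}2}
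\delta(2\im\psi^\dagger f)\,e^{-Q(O_2^Tf)-\frac12Q(O_1^Tf)} .
\label{gauss}
\end{equation}
The remaining delta function comes from the symmetry of $O_1^TH_sO_1$. It expresses flux conservation, since $2\im\psi^\dagger f=|b|^2+2\epsilon n-1$. Integration over the interior sites at fixed $C$ produces the Wishart volume element \cite{muirhead},
\begin{equation}
d^{2N}\psi\ \to\ \frac{(2\pi N)^{N-M}}{16\pi\,(N-M-2)!}
\Big(\frac{\eta\Delta}{4}\Big)^{\frac{N-M-3}{2}}dn\,d^2m\prod_c\frac{d^2b_c}{2\gamma_c}.
\label{volume}
\end{equation}
Here $\eta=\det(1-C^{-1}C_{\rm ch}/N)$, and $C_{\rm ch}$ is the Gram matrix of $\re\psi_{\rm ch}$ and $\im\psi_{\rm ch}$.

The symmetry breaking enters through the Gaussian vector $\xi=-2iH_a\bar\psi$. It satisfies $\psi^\dagger\xi=0$. The number $\kappa=\psi^T\xi$ is a real centred Gaussian variable of variance $2t\Delta$, independent of $O_2^T\xi$. At fixed $n,m,b$, the contact components of $\xi$ are $O(N^{-1/2})$, and the law of large numbers gives
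\begin{equation}
\xi^\dagger\xi\to x\equiv2tn,\qquad \xi^T\xi\to-\bar z,\qquad z\equiv2tm .
\label{lln}
\end{equation}
Hence $Q(iH_a\psi)\to t/2+t(Z^2-1)$. Also $Q(O_1^Tf)\to0$ and $\eta^{N/2}\to e^{-Q(\psi_{\rm ch})}$. The exponential in (\ref{gauss}) and the power of $\eta$ in (\ref{volume}) thus combine to $\exp[-\mathcal E-t/2-t(Z^2-1)]$, where
\begin{equation}
\mathcal E=Q(\psi_{\rm ch})+Q(f_1)=\frac1\Delta\sum_c\Big\{n\big[g_c(|a_c|^2+|b_c|^2)+2h_c\re a_c\bar b_c\big]
-\re\,\bar m\big[h_c(a_c^2+b_c^2)+2g_ca_cb_c\big]\Big\}.
\label{E}
\end{equation}

Next we turn to the determinant. Put $w'=K^\dagger\psi=w-2i\Gamma\psi$. This vector has components $\sqrt{2\gamma_c}\,b_c$ at the contacts, plus the term $-2i\epsilon\psi/N$. Equation (\ref{f}) and its complex conjugate show that
\begin{equation}
K(\psi,\bar\psi)=(w,\ \bar w'+\xi),\qquad K^\dagger(\psi,\bar\psi)=(w',\ \bar w+\xi).
\end{equation}
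Let $R$ and $L$, respectively, be these two matrices multiplied by $O_2^T$. In the basis $(\psi,\bar\psi,O_2)$ we get
\begin{equation}
N^2\Delta\,\det K=\det\begin{pmatrix}K_0&L^\dagger\\ R&O_2^TKO_2\end{pmatrix},\qquad
K_0=i\begin{pmatrix}(\bar a-\bar b)\cdot a&(\bar a-\bar b)\cdot\bar b+2\epsilon\bar m\\
(b-a)\cdot a&(b-a)\cdot\bar b+2\epsilon n-i\kappa\end{pmatrix},
\label{border}
\end{equation}
where $a\cdot b=\sum_ca_cb_c$. Denote by $\mathcal D$ the mean square modulus of the bordered determinant, averaged over $O_2^THO_2$.

We write this determinant and its conjugate as integrals over anticommuting vectors $(\zeta_1,\chi_1)$ and $(\zeta_2,\chi_2)$. The $\zeta$'s have two components and belong to the border. With $\sigma_\pm=1/N\pm t/(2N^2)$, the average gives the factor
\[
\exp\Big[-\frac{\sigma_+}2\sum_{s,s'}(\bar\chi_s\cdot\chi_{s'})(\bar\chi_{s'}\cdot\chi_s)
-\sigma_-(\bar\chi_1\cdot\bar\chi_2)(\chi_1\cdot\chi_2)\Big].
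\]
It is decoupled by real Gaussian variables $\lambda,\lambda_0$ of variance $\sigma_+/2$ and complex ones $u,v$ of variances $\sigma_+,\sigma_-$. Put $U=|u|^2$ and $V=|v|^2$. In a real eigenbasis of $\Gamma'=O_2^T\Gamma O_2$, the component with eigenvalue $\gamma'$ has the weight $e^{-i\mathcal A(\chi)}$, where
\begin{equation}
\mathcal A(\chi)=(\gamma'+\lambda+\lambda_0)\bar\chi_1\chi_1-(\gamma'+\lambda-\lambda_0)\bar\chi_2\chi_2
+u\bar\chi_1\chi_2+\bar u\bar\chi_2\chi_1+v\bar\chi_1\bar\chi_2+\bar v\chi_1\chi_2 .
\end{equation}
It is coupled linearly to the corresponding components of $\theta_1=R\zeta_1$, $\bar\theta_1=\bar\zeta_1L^\dagger$, $\theta_2=L\zeta_2$ and $\bar\theta_2=\bar\zeta_2R^\dagger$. The integral over its four variables equals
\begin{equation}
d\,\exp\big[-i\mathcal A(\theta)|_{\lambda_0\to-\lambda_0}/d\big],\qquad
d=(\gamma'+\lambda)^2+U+V-\lambda_0^2 .
\label{site}
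\end{equation}

All but $M$ eigenvalues of $\Gamma'$ equal $\epsilon/N$. Call the corresponding value $d_0$. After the eight border variables are integrated out, the integrand is $d_0^{N-M-6}$ times a polynomial of bounded degree in $\lambda,\lambda_0,u,\bar u,v,\bar v$. Its coefficients are bounded by a fixed power of $1+\|K_0\|+\|L\|+\|R\|$.

Laplace's method now applies. The maxima of $|\lambda^2+U+V-\lambda_0^2|\,e^{-\lambda^2-U-V-\lambda_0^2}$ are the four-sphere $\lambda_0=0$, $\lambda^2+U+V=1$ and the two nondegenerate points $\lambda_0=\pm1$, $\lambda=u=v=0$. The contribution of the points is smaller by a factor $N^{-2}$. In particular,
\begin{equation}
\mathcal D\le{\rm const}\,N^2e^{-N}\,(1+\|K_0\|+\|L\|+\|R\|)^{\rm const}.
\label{Dbound}
\end{equation}
The Gaussian normalization is asymptotically $(N/\pi)^3$. The two directions normal to the sphere give $\pi/(2N)$, and the area element, integrated over the phases of $u$ and $v$, is $2\pi^2d\lambda\,dV$. On the sphere, $1/\sigma_\pm=N\mp t/2+o(1)$ produces the factor $e^{t/2-tV}$, and the absorption produces $e^{2\epsilon\lambda}$. There $d_0\to1$, while $d\to2\gamma_c(g_c+\lambda)$ for the other $M$ components. Thus
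\begin{equation}
\frac{e^{N}}{N^2}\,\mathcal D\to e^{t/2}\int d\mu\;e^{2\epsilon\lambda}\prod_c2\gamma_c(g_c+\lambda)\,\mathcal P_0,
\qquad
\int d\mu\equiv\int_{-1}^1d\lambda\int_0^{1-\lambda^2}dV\,e^{-tV},
\label{Dlim}
\end{equation}
with $U=1-\lambda^2-V$ from now on. By (\ref{site}), $\mathcal P_0$ is the integral over the border variables of
\[
\exp\big[-i\big(\bar\zeta_1\Phi\zeta_1-\bar\zeta_2\Phi^\dagger\zeta_2+u\,\bar\zeta_1A\zeta_2
+\bar u\,\bar\zeta_2B\zeta_1+v\,\bar\zeta_1D^\dagger\bar\zeta_2+\bar v\,\zeta_1D\zeta_2\big)\big],
\]
where $\Phi=-iK_0+L^\dagger(\Gamma'+\lambda)d^{-1}R$, $A=L^\dagger d^{-1}L$, $B=R^\dagger d^{-1}R$ and $D=R^Td^{-1}L$. The terms of order zero and two in $u,v$ follow from Wick's theorem. The term of order four is the determinant of the cross couplings, $\det A\,\det(UB^T+VDA^{-1}D^\dagger)$. With a tilde for the adjugate matrix and $Y=\tilde\Phi D^\dagger$, the result is
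\begin{equation}
\mathcal P_0=|\det\Phi|^2+U\tr(\tilde\Phi A\tilde\Phi^\dagger B)+V\tr(Y\bar Y)
+U^2\det A\det B+UV\tr(\tilde B^TD\tilde AD^\dagger)+V^2|\det D|^2 .
\label{P0}
\end{equation}
Note that $\mathcal P_0\ge0$, because $A,B\ge0$ and $\tr(Y\bar Y)\ge-2|\det Y|=-2|\det\Phi\det D|$.

The limits of the four matrices follow from (\ref{lln}), (\ref{border}) and flux conservation. Write $(ha\bar b)_\lambda=\sum_ch_ca_c\bar b_c/(g_c+\lambda)$, and similarly for other products. Then
\begin{gather}
\Phi=\begin{pmatrix}1+(ha\bar b)_\lambda&\bar a\cdot\bar b+(h\bar b\bar b)_\lambda+2\epsilon\bar m\\
a\cdot b+(haa)_\lambda&1+(ha\bar b)_\lambda+\lambda x\end{pmatrix},\qquad
D=\begin{pmatrix}(ab)_\lambda&(a\bar a)_\lambda\\(b\bar b)_\lambda&(\bar a\bar b)_\lambda-\bar z\end{pmatrix},\nonumber\\
A=\begin{pmatrix}(b\bar b)_\lambda&(\bar a\bar b)_\lambda\\(ab)_\lambda&(a\bar a)_\lambda+x\end{pmatrix},\qquad
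B=\begin{pmatrix}(a\bar a)_\lambda&(\bar a\bar b)_\lambda\\(ab)_\lambda&(b\bar b)_\lambda+x\end{pmatrix},
\label{matrices}
\end{gather}
except for an additional term $-i\kappa$ in $\Phi_{22}$. Since (\ref{P0}) is quadratic in $\kappa$, the average over $\kappa$ turns it into
\begin{equation}
\mathcal P=\mathcal P_0+2t\Delta\big(|\Phi_{11}|^2+UA_{11}B_{11}+V|D_{11}|^2\big),
\label{P}
\end{equation}
with $\mathcal P_0$ evaluated at (\ref{matrices}). We multiply (\ref{gauss}), (\ref{volume}) and $\mathcal D/(N^2\Delta)^2$ and use Stirling's formula. All powers of $N$ cancel, and we arrive at the joint density with respect to $dn\,d^2m\,d^{2M}b$ on $n>|m|$:
\begin{equation}
\boxed{\;P(n,m,b)=\frac{\delta(|b|^2+2\epsilon n-1)}{4\pi^{M+1}\Delta^{M/2+3}}\;
e^{-\mathcal E-t(Z^2-1)}\int d\mu\;e^{2\epsilon\lambda}\prod_{c=1}^M(g_c+\lambda)\;\mathcal P\; }
\label{main}
\end{equation}

So far this is a pointwise limit. To show that no probability is lost, we give an integrable bound that is uniform in $N$. Put $J=\eta^{-1}+Q(\psi_{\rm ch})+Q(f)$. Call a quantity \emph{moderate} if it is bounded by a fixed power of $J$ times a function of $H_a$ whose moments are each bounded, uniformly in $\psi$ and in large $N$. Let $c_1\ge c_2$ be the eigenvalues of $C$. Then $Z^2\le c_1/c_2\le4Z^2$, and so $Q(i\varphi)\le4Z^2Q(\varphi)$.

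In $N-M-2$ real directions orthogonal to $O_1$ and to the contacts, $f$ equals $-iH_a\psi$. Projecting these components on the minor axis of $C$ gives $Q(f)\ge tZ^2\chi^2/(4N)$, where $\chi^2$ is a chi-square variable with $N-M-2$ degrees of freedom. Hence $tZ^2$ and $Q(iH_a\psi)$ are moderate. Next, $\im\psi^\dagger(f+iH_a\psi)=0$. The interior part of this sum is at least $\epsilon\eta n$. The contact part is at most $[\Delta\,Q(\psi_{\rm ch})\,Q(f+iH_a\psi)]^{1/2}$ in modulus. So $\epsilon Z$ is moderate. By (\ref{f}), so are $Q(f_1)$, $\mathcal E$ and $NQ(O_1^Tf)$. In the Frobenius norm,
\[
N\|(O_1)_{\rm ch}\|^2=2Q(\psi_{\rm ch}),\qquad N\|H_sO_1\|^2=2Q(f),\qquad N\|O_1^TH_sO_1\|^2=2Q(O_1^Tf).
\]
It follows that $\sqrt N\|KO_1\|$, $\sqrt N\|K^\dagger O_1\|$ and $N\|O_1^TKO_1\|$ are moderate.

Now replace $\bar\psi$ in (\ref{border}) by a vector in the same complex plane that is orthogonal to $\psi$ and has norm $\sqrt N$. The factor $N^2\Delta$ becomes $N^2n$. All borders are moderate, by the estimates just made and by $K\psi=w$, $K^\dagger\psi=w'$. We can therefore apply (\ref{Dbound}). The weight $\eta^{(N-M-3)/2}e^{-Q(f)/2}$ suppresses any fixed power of $J$ for large $N$, because $\eta\le e^{-2Q(\psi_{\rm ch})/N}$. This justifies the averages over $H_a$ made above. It also bounds the finite $N$ density, for any fixed $p$, by
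\[
{\rm const}\;\Delta^{-M/2-1}\,n^{-2}\,(1+\mathcal E)^{-2p}\,\delta(|b|^2+2\epsilon n-1).
\]
We have $\mathcal E\ge{\rm const}/n$. Projection on the minor axis also gives $\mathcal E\ge{\rm const}\,|b-\bar a\,m/|m||^2/c_2$. For large $p$, integration over the sphere of $b$ and over $\arg m$ leaves at most a constant times
\[
\int_{2\epsilon n<1}\frac{n^{-M/2-2}\,dn}{(1+1/n)^{p}\sqrt{1-2\epsilon n}}
\int_0^\infty dc_2\;c_2^{-M/2-1}\min(1,c_2)^{M-1/2},
\]
which is finite for $M\ge2$. Finally, $\Delta$ is a rational function of the entries of $H$. It is not identically zero for large $N$, since (\ref{main}) is not. Hence $\Delta>0$ almost surely. By dominated convergence, (\ref{main}) is normalized and the law of $(n,m,b)$ converges to it in total variation.

Equation (\ref{main}) determines the field everywhere. At the contacts it is given by (\ref{contact}). In the interior, at given $n,m,b$, the real and imaginary parts of $\psi$ form a uniformly rotated pair of vectors. Any fixed number of interior values therefore become independent Gaussian variables with covariance $C$, and
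\begin{equation}
P\big(b,\psi(\vec r_1),\dots,\psi(\vec r_l)\big)=\int dn\,d^2m\;P(n,m,b)\prod_{i=1}^l\frac{e^{-Q(\psi(\vec r_i))}}{\pi\sqrt\Delta}.
\label{points}
\end{equation}
Integrating over the phase of $\psi(\vec r)$ shows that, within one sample, $|\psi(\vec r)|^2/n$ has exactly the distribution (\ref{PZ}), with $Z=n/\sqrt\Delta$.

Let us find the distribution of $Z$ in the usual experimental situation $a=(1,0,\dots,0)$. Changing $\gamma_1$ then only multiplies $\psi$ by a number, which does not affect $Z$. We may thus take $\gamma_1=1$. Introduce $\ell=1+\lambda$ and
\begin{equation}
j=\sum_{c\ge2}|b_c|^2+2\epsilon n,\qquad q=\sum_{c\ge2}\frac{|b_c|^2}{g_c+\lambda},\qquad
\omega=\sum_{c\ge2}\frac{h_cb_c^2}{g_c+\lambda}+2\epsilon m,\qquad k=j+\lambda x .
\label{jq}
\end{equation}
Here $j=1-|b_1|^2$ is the flux that is not reflected. Subtracting $\bar b_1$ times the first column of the bordered matrix from the second leaves $\mathcal P$ and $A$ unchanged, and gives
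\[
\Phi=\begin{pmatrix}1&\bar\omega\\ b_1&k\end{pmatrix},\quad
A=\frac1\ell\begin{pmatrix}|b_1|^2+\ell q&\bar b_1\\ b_1&1+\ell x\end{pmatrix},\quad
B=\begin{pmatrix}1/\ell&0\\0&q+x\end{pmatrix},\quad
D=\begin{pmatrix}b_1/\ell&1/\ell\\ q&-\bar z\end{pmatrix}.
\]
We insert these matrices in (\ref{P}) and use $U+V=\ell(1-\lambda)$:
\begin{equation}
\ell\,\mathcal P=\alpha_+\big[\ell+(1-\lambda)|b_1|^2\big]+\alpha_-\big[1-\lambda+\ell|b_1|^2\big]
+4\re\,b_1(Vq\bar z-k\bar\omega)+\alpha_0 ,
\end{equation}
where
\begin{gather}
\alpha_+=k^2+Ux(q+x)+V|z|^2+2t\Delta,\qquad \alpha_-=|\omega|^2+Uq(q+x)+Vq^2,\nonumber\\
\alpha_0=U\big[q\alpha_++x|\omega|^2+(q+x)j^2+Vxq^2\big]+2Vj\,(kq+\re\,\bar\omega z).
\label{alpha}
\end{gather}

Now substitute $n=Z/|\sigma|^2$, $m=W/\sigma^2$ and $b=\beta/\sigma$, with $W=\sqrt{Z^2-1}$ and $\sigma\in\mathbb C$. Allowing for the double covering, $dn\,d^2m=2|\sigma|^{-8}d^2\sigma\,dZ$. By homogeneity the overall powers of $|\sigma|$ cancel. From here on, (\ref{jq}) and (\ref{alpha}) are evaluated at $n=Z$, $m=W$, $\Delta=1$, $b=\beta$, so that $x=2tZ$ and $z=2tW$. The variables of the entrance channel have the weight
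\[
\delta(j+|\beta_1|^2-|\sigma|^2)\,\exp\big[-Z(|\sigma|^2+|\beta_1|^2)+2W\re\,\sigma\beta_1\big].
\]
A hyperbolic rotation of $(\sigma,\bar\beta_1)$ preserves the delta function and reduces the exponent to its form at $Z=1$. This weight therefore has total mass $\pi^2e^{-j}/2$. Under it, $|\sigma|^2+|\beta_1|^2$ and $2\sigma\beta_1$ have the means $Z(j+1)$ and $W(j+1)$. Each remaining $\beta_c$ is left with the weight $\exp[-(Zg_c+1)|\beta_c|^2+Wh_c\re\beta_c^2]$, of mass $\pi/(g_c+Z)$. The density of $Z\ge1$ for arbitrary couplings is thus
\begin{equation}
p(Z)=\frac14\,e^{-t(Z^2-1)}\int d\mu\,\frac{F(\lambda)}{F(Z)}\,\langle\Pi\rangle_\beta,\qquad
F(\lambda)=e^{2\epsilon\lambda}\prod_{c\ge2}(g_c+\lambda),
\label{pZ}
\end{equation}
with
\begin{equation}
\Pi=(j+1)\big[Z(\alpha_++\alpha_-)+2W(Vqz-k\re\omega)\big]+\lambda j(\alpha_+-\alpha_-)+\alpha_0 .
\label{Pi}
\end{equation}
The average is over independent centred Gaussian variables with
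\begin{equation}
\langle|\beta_c|^2\rangle=\frac{Zg_c+1}{(g_c+Z)^2},\qquad \langle\beta_c^2\rangle=\frac{Wh_c}{(g_c+Z)^2}.
\label{cov}
\end{equation}
Since $\Pi$ is a polynomial in these variables, its average is a finite Wick sum. Moreover $\Pi\ge0$, because $\mathcal P\ge0$.

For ideal contacts without absorption, (\ref{pZ}) can be integrated completely. In this case $\omega=0$ and $q=j/\ell$, and $j$ has the gamma distribution with shape $M-1$ and rate $r=1+Z$. With $\Theta=2t+4t^2(Z^2-V)$, Eq.~(\ref{Pi}) becomes
\[
\ell\,\Pi=(Z+rj)(2j^2+4tZ\ell j+\ell\Theta)-Vj\,[4t(1+rj)+\Theta].
\]
Put $\dl\,\cdot\,\dr=2^{-M-1}\int d\mu\,\ell^{M-2}(\,\cdot\,)$. The average over $j$ gives $p(Z)=2^Mr^{-M-1}e^{-t(Z^2-1)}\dl X\dr$, where
\[
X=M(M-1)(r+M)+2t(M-1)\,\ell\,r(r-1)(r+M-1)+\tfrac12\ell\Theta\,r^2(r+M-2)-(M-1)Vr\big[2t(M+1)+\tfrac12\Theta\big].
\]
The integrals that remain can all be expressed through
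\begin{equation}
e_l(t)=l\int_0^1y^{l-1}e^{-4ty(1-y)}\,dy .
\end{equation}
Let $E_1=\dl\ell\dr=(1-e_M)/(2Mt)$ and $E_2=e_{M+1}/(M+1)$. Integration over $V$, followed by integration by parts in $\ell$, yields
\begin{align*}
(M-1)\dl1\dr&=2E_2+2tE_1-1/M,& t\dl V\dr&=M\dl1\dr-E_2,\\
t\dl\ell V\dr&=\tfrac12(M+2)E_1-E_2,& 2t^2\dl V^2\dr&=4t\dl V\dr+3MtE_1+(M+1-2t)E_2-1 .
\end{align*}
Comparing the coefficients of $r^0,\dots,r^5$ now shows that $\dl X\dr=[2tr(r-1)+M]\mathcal R-r\mathcal R'$, with
\[
\mathcal R(r)=r-1-ME_2(r-2)+tE_1(r-1)(r-2)(r+M).
\]
So $-p$ is the derivative of $(2/r)^Me^{-t(Z^2-1)}\mathcal R$, that is,
\begin{equation}
\boxed{\;\int_Z^\infty p(Z')\,dZ'=e^{-t(Z^2-1)}\Big(\frac2{1+Z}\Big)^{M}
\Big[Z-\frac{M\,e_{M+1}}{M+1}(Z-1)+\frac{1-e_M}{2M}\,Z(Z-1)(Z+M+1)\Big]\;}
\label{closed}
\end{equation}

This formula allows several checks. The right side equals one at $Z=1$ for every $M$ and $t$, although no constant has been adjusted. At $t=0$ it reduces to $[2/(1+Z)]^M(Z+M)/(M+1)$. For $M=2$ this is equivalent to Eq.~(7) of \cite{brouwer}. Setting formally $M=1$, so that no current flows through the cavity, one gets $e^{-t(Z^2-1)}[1+(1-e_1)(Z^2-1)]$. This is the crossover law of the closed system \cite{si,vl}.

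We can now compare the two mechanisms for arbitrary couplings. Define
\begin{equation}
\tau=\frac{F'(1)}{F(1)}=2\epsilon+\frac12\sum_{c\ge2}T_c,\qquad \Lambda=\tau+2t .
\end{equation}
Consider any sequence of parameters $(M,\gamma_c,\epsilon,t)$ with $\Lambda\to\infty$, and put $Z=1+y/\Lambda$ with $y$ fixed. Then $e^{-t(Z^2-1)}F(1)/F(Z)\to e^{-y}$. By (\ref{cov}), $j$ has mean $\tau(1+o(1))$ and variance $O(\tau)$. We show that $\liminf p(Z)/\Lambda\ge e^{-y}$. Since $\Pi\ge0$, we may restrict the domain of integration and use Fatou's lemma. After passing to a subsequence there are two cases.

In the first case $\tau\to\infty$ and $2t/\tau\to\vartheta\in[0,\infty]$. Put $\lambda=1-s/\tau$. Then $F(\lambda)/F(1)\to e^{-s}$, $U,V\le2s/\tau$ and $q\le j$. The variable $\omega$ has mean $O(W\tau)$ and variance $O(\tau)$. In probability, therefore, $j/\tau\to1$, $k/\Lambda\to1$, $\alpha_+/\Lambda^2\to1$, $\alpha_-/\Lambda^2\to0$ and $\alpha_0=O(\Lambda^2)$. Hence $\Pi/(2\tau\Lambda^2)\to1$. Integration over $V$ gives
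\[
\liminf\frac{p(Z)}\Lambda\ge e^{-y}\int_0^\infty ds\,e^{-s}\,(1+\vartheta^{-1})(1-e^{-\vartheta s})=e^{-y},
\]
where the values $\vartheta=0,\infty$ are understood as limits.

In the second case $\tau$ stays bounded and $t\to\infty$. Take $|\lambda|\le1-\delta$ and $V=O(1/t)$. Then $q,|\omega|\le j/\delta$, and $j$ has bounded moments. Keeping the terms of order $t^2$ in (\ref{Pi}) we find
\[
\frac{\langle\Pi\rangle_\beta}{4t^2}=1+\ell\,\tau+\sum_{c\ge2}\frac{1-\lambda^2}{(g_c+\lambda)(g_c+1)}+o(1)
=1+\ell\,\frac{F'(\lambda)}{F(\lambda)}+o(1).
\]
The integral over $V$ gives $1/t$, and the integrand in $\lambda$ is the derivative of $\ell F(\lambda)$. Letting $\delta\to0$ we again obtain the lower bound $e^{-y}$.

Both $p(1+y/\Lambda)/\Lambda$ and $e^{-y}$ are probability densities in $y$. The lower bound therefore implies convergence in $L^1$. Since the sequence was arbitrary,
\begin{equation}
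\boxed{\;\int_1^\infty\big|\,p(Z)-\Lambda e^{-\Lambda(Z-1)}\big|\,dZ\to0
\quad\text{as}\quad\Lambda=2t+2\epsilon+\frac12\sum_{c\ge2}T_c\to\infty\;}
\label{add}
\end{equation}
uniformly in the number of channels, the couplings, the absorption and the symmetry breaking. The phase rigidity is then exponentially distributed on the scale $(t+\epsilon+\frac14\sum_{c\ge2}T_c)^{-1}$. Four ideal drains thus have the same effect as one unit of $t$. The two extreme cases, many ideal channels alone and a strong field alone, were known \cite{brouwer,vl}. The same sum of rates is familiar from weak localization \cite{pluhar}.

The equivalence does not extend to large intensities. Let $\epsilon=0$, let $a$ and the couplings be arbitrary, and consider $I=|\psi(\vec r)|^2$ at an interior point. For $t=0$, $\mathcal P$ does not depend on $n$ and $m$, and $\mathcal E=\frac12\tr C^{-1}\Sigma$ with a bounded matrix $\Sigma(b)$ that is positive definite for almost all $b$. The integral over $C$ in (\ref{points}) is then an inverse Wishart integral. At given $b$, the density of $\psi(\vec r)$ is proportional to $[1+\psi(\vec r)^T\Sigma^{-1}\psi(\vec r)]^{-M/2-2}$.

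For $t>0$ we use $dn\,d^2m=n^2Z^{-3}dn\,dZ\,d\arg m$. In these variables the density (\ref{main}) on $|b|=1$ is $n^{-M-4}Z^{M+3}e^{-\mathcal E-t(Z^2-1)}$ times a quadratic polynomial in $n$ with bounded coefficients. The leading coefficient is positive by (\ref{P}), and $\mathcal E\to0$ as $n\to\infty$. The density thus decays as $n^{-M-2}$, with a bound that is integrable in $Z$. Each moment of $I/n$ under (\ref{PZ}) is bounded uniformly in $Z$. In both cases dominated convergence applies and gives, with positive constants,
\begin{equation}
{\rm Prob}(I>I_*)\sim{\rm const}\times
\begin{cases}I_*^{-M/2-1},&t=0,\\ I_*^{-M-1},&t>0,\end{cases}
\qquad I_*\to\infty .
\label{tails}
\end{equation}
The first line confirms the exponent conjectured in \cite{fs}. The second shows that any nonzero symmetry breaking produces the unitary exponent, as was found for delay times in \cite{fss97}.

One remark concerns the constant $Z=(1-\langle S_{11}\rangle^2\langle S_{22}\rangle^2)^{-1/2}$ proposed in \cite{seba} for the field at an exit contact. It rests on unequal variances of $\re S_{12}$ and $\im S_{12}$. Under the Poisson kernel these variances are equal, because that kernel reproduces analytic functions \cite{mello} and so $\langle S_{12}^2\rangle=\langle S_{12}\rangle^2=0$. The exact distribution at the contacts follows instead from (\ref{contact}) and (\ref{main}).

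We have obtained the distribution of the wavefunction in the Gaussian model of a chaotic cavity with opening, absorption and symmetry breaking all present. It gives a precise form to the resemblance pointed out in \cite{seba}. When their combined strength is large, leads and magnetic field affect the shape of the field pattern only through the sum $\Lambda$. For few channels they act differently, as (\ref{closed}) shows, and in a lossless cavity the intensity tail distinguishes them for every finite $M$. These predictions can be tested by scanning the field in a microwave billiard with drain antennae and a magnetized ferrite.

\begin{thebibliography}{99}
\bibitem{seba} P. \v{S}eba, F. Haake, M. Ku\'s, M. Barth, U. Kuhl, and H.-J. St\"ockmann, Phys. Rev. E \textbf{56}, 2680 (1997); arXiv:chao-dyn/9705009.
\bibitem{zl} K. \.Zyczkowski and G. Lenz, Z. Phys. B \textbf{82}, 299 (1991); E. Kanzieper and V. Freilikher, Phys. Rev. B \textbf{54}, 8737 (1996); R. Pnini and B. Shapiro, Phys. Rev. E \textbf{54}, R1032 (1996).
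\bibitem{si} H.-J. Sommers and S. Iida, Phys. Rev. E \textbf{49}, R2513 (1994); V. I. Fal'ko and K. B. Efetov, Phys. Rev. B \textbf{50}, 11267 (1994).
\bibitem{vl} S. A. van Langen, P. W. Brouwer, and C. W. J. Beenakker, Phys. Rev. E \textbf{55}, R1 (1997).
\bibitem{brouwer} P. W. Brouwer, Phys. Rev. E \textbf{68}, 046205 (2003); arXiv:nlin/0302052 (equation numbers refer to the arXiv version).
\bibitem{gros} J.-B. Gros, U. Kuhl, O. Legrand, and F. Mortessagne, Phys. Rev. E \textbf{93}, 032108 (2016).
\bibitem{fs} Y. V. Fyodorov and E. Safonova, Phys. Rev. E \textbf{108}, 044206 (2023); arXiv:2305.12406, in particular Remark 6. For a review see Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
\bibitem{fss97} Y. V. Fyodorov, D. V. Savin, and H.-J. Sommers, Phys. Rev. E \textbf{55}, R4857 (1997).
\bibitem{fss05} Y. V. Fyodorov, D. V. Savin, and H.-J. Sommers, J. Phys. A \textbf{38}, 10731 (2005).
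\bibitem{kumar} S. Kumar, A. Nock, H.-J. Sommers, T. Guhr, B. Dietz, M. Miski-Oglu, A. Richter, and F. Sch\"afer, Phys. Rev. Lett. \textbf{111}, 030403 (2013).
\bibitem{gluth} N. Gluth, A. Aldabag, and T. Guhr, arXiv:2609.37724.
\bibitem{kr} Y. V. Fyodorov, arXiv:2506.21058; G. Akemann, Y. V. Fyodorov, and D. V. Savin, arXiv:2511.21643.
\bibitem{bh} E. Br\'ezin and S. Hikami, Commun. Math. Phys. \textbf{223}, 363 (2001).
\bibitem{pm} A. Pandey and M. L. Mehta, Commun. Math. Phys. \textbf{87}, 449 (1983).
\bibitem{vwz} J. J. M. Verbaarschot, H. A. Weidenm\"uller, and M. R. Zirnbauer, Phys. Rep. \textbf{129}, 367 (1985).
\bibitem{muirhead} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory} (Wiley, New York, 1982), Chap.~2.
\bibitem{pluhar} Z. Pluha\v{r}, H. A. Weidenm\"uller, J. A. Zuk, C. H. Lewenkopf, and F. J. Wegner, Ann. Phys. (N.Y.) \textbf{243}, 1 (1995).
\bibitem{mello} P. A. Mello, P. Pereyra, and T. H. Seligman, Ann. Phys. (N.Y.) \textbf{161}, 254 (1985).
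\end{thebibliography}

\end{document}
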